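\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Decoding Delay of Moving Window Network Coding for Wireless Multicast: A Short and Elementary Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moving Window Network Coding with Anonymous Feedback (MWNC-AF) serves $n$ receivers with a delay and a feedback overhead that do not grow with $n$. The main theorem of Wu, Sun, Yang, Srinivasan and Shroff gives the exact decay rate of its delay distribution for every i.i.d.\ injection process, and shows that constant injection is best. Their proof combines Markov renewal reward theory, Cram\'er's theorem and a ballot theorem. We give a proof of about one page that uses none of the three, and no change of measure. Late packets are counted directly on the path of a random walk. The large deviation lower bound then comes from iterating a one-line inequality. The injections may be fractional, unbounded or heavy-tailed. We also give short proofs of the other three theorems on MWNC-AF, with a smaller bound on the average delay and with $O(1)$ error terms for the encoding and decoding complexity.
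\end{abstract}

\section{Introduction}

Live video and other multicast services need every receiver to recover a common stream quickly, however large the audience is. Wu, Sun, Yang, Srinivasan and Shroff \cite{wu} designed MWNC-AF for this purpose. Their main result \cite[Theorem~1]{wu} says that the fraction of packets delayed by more than $k$ slots at receiver $i$ is $e^{-k\Phi_i+o(k)}$. The exponent $\Phi_i$ is explicit, does not involve the other receivers, and is largest when data enter the encoder at a constant rate.

Two difficulties shape the proof in \cite{wu}. The first is that a fraction of a packet may be left over when a receiver decodes, so the intervals between decodings are not i.i.d. This is handled by a Markov renewal process on $[0,1)$, its steady state and a renewal reward theorem. The second is to find the probability that one interval is long. This is handled by Cram\'er's theorem together with a ballot theorem.

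\textbf{Is any of this machinery needed?} We show that it is not. Both difficulties can be resolved using one feature of the channel: it delivers at most one packet per slot. Our contributions are the following.

\begin{itemize}
\item We prove the decay rate formula and the optimality of constant injection from two short lemmas. Apart from elementary inequalities, the only results quoted are the ergodic theorem for i.i.d.\ sequences and Fekete's lemma. We also identify the one degenerate case in which the formula of \cite{wu} fails. (Theorem~\ref{th1})

\item We recover the average delay bound of \cite{wu} and remove its term $5/(2\lambda)$. (Theorem~\ref{th2})

\item We recover the encoding and decoding complexity results of \cite{wu}, with $O(1)$ in place of $o(\log n)$. (Theorems~\ref{th3} and~\ref{th4})
\end{itemize}

Section~\ref{related} reviews earlier proofs and the ideas that we borrow. Section~\ref{model} recalls the model, Section~\ref{analysis} states the theorems, and Section~\ref{concl} concludes. The entire proof of the main theorem is in Appendices~\ref{prelim} and~\ref{pf1}. The later appendices concern only the other three theorems.

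\section{Related Work}\label{related}

The decoder of MWNC-AF is built on the ``seen'' packets of Sundararajan, Shah and M\'edard \cite{arq}. For constant injection, the exponent was obtained by Joshi, Kochman and Wornell \cite{joshi}. A multi-channel version of the scheme was later analyzed in \cite{mc}, again by large deviations theory. There the arrivals are bounded integers and the decoding intervals are i.i.d. For general injections, the only proof we know is that of \cite{wu}. We keep two observations from its Lemma~2: a decoding interval contains no more packets than slots, and a long interval contains a late packet. Our Lemma~\ref{count} uses them without any renewal structure.

The underlying random walk problem is classical; see Heyde \cite{heyde} and Doney \cite{doney}. Iksanov and Meiners \cite[Theorem~1.2]{im} determine exactly which exponential moments of a first passage time are finite. Together with Fekete's lemma, their result implies our Lemma~\ref{walk}, so the statement of that lemma is not new. Their proof goes through Spitzer's formula and an earlier theorem on exponentially weighted renewal series. Cerf and Petit \cite{cp} give a short proof of Cram\'er's theorem by truncation, convex duality and subadditivity, the last of which goes back to Lanford \cite{lanford}. Inserting their proof into \cite{wu} would still leave the ballot and renewal steps. We use subadditivity only to know that a limit exists. We identify the limit by an iteration modeled on the classical equation for the generating function of a busy period \cite{takacs}. We are not aware of an earlier use of this iteration.

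For Theorems~\ref{th2}--\ref{th4} we use standard queueing arguments: the stationary queue of Loynes \cite{loynes}, and Kingman's bounds on its mean \cite{king62} and tail \cite{king64,king70}. We reproduce their short proofs. The reduction of the encoding window to the longest decoder queue is from \cite{wu}.

\section{System Model}\label{model}

\subsection{Channel Model}

We use the model of \cite{wu}. One coded packet is broadcast in each slot $t=1,2,\dots$. Put $c_i[t]=1$ if receiver $i$ gets it, and $c_i[t]=0$ otherwise. The vectors $(c_1[t],\dots,c_n[t])$ are i.i.d.\ over time. Write $\gamma_i=\Prob(c_i[t]=1)$ and $\gamma=\inf_{i\ge1}\gamma_i$. We call the network \emph{homogeneous} if the receivers' channels are independent and every $\gamma_i$ equals $\gamma$. Independence between receivers, which \cite{wu} uses in its Statement~1, is assumed here only where homogeneity is mentioned.

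\subsection{Multicast Transmission Design}

\subsubsection{Encoder}
At the start of slot $t$, an amount $a[t]\ge0$ of data enters the encoder. It is measured in packets, and is a rational number because it is a ratio of bit counts. The $a[t]$ are i.i.d., independent of the channels, and have mean $\lambda\in(0,\gamma)$. Let $\rho=\lambda/\gamma$ and $A[t]=a[1]+\dots+a[t]$. Packet $m$ is \emph{assembled} in slot
\[
t_m=\min\{t:A[t]\ge m\}.
\]
Let $Z[t]$ count the packets discarded by the end of slot $t$, with $Z[0]=0$. The transmission in slot $t$ combines the remaining
\[
W[t]=\lfloor A[t]\rfloor-Z[t-1]
\]
assembled packets with random nonzero coefficients.

\subsubsection{Decoder}
In the large field model of \cite{wu}, each reception lets the receiver ``see'' its next packet, provided that this packet has been assembled. The number of seen packets therefore satisfies $S_i[0]=0$ and
\begin{equation}\label{S}
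S_i[t]=S_i[t-1]+c_i[t]\,1_{\{A[t]-S_i[t-1]\ge1\}}.
\end{equation}
Set $Q_i[t]=A[t]-S_i[t]\ge0$. A slot $t\ge0$ is a \emph{decoding moment} if $Q_i[t]<1$. At such a moment all assembled packets have been seen, and the receiver decodes them.

\subsubsection{Anonymous Feedback}
At the end of slot $t$, every receiver with $S_i[t]=Z[t-1]$ sends a beacon on a shared channel. The transmitter discards its oldest packet exactly when there is no beacon. Each $S_i$ grows by $0$ or $1$ per slot, so induction on $t$ gives
\begin{equation}\label{Z}
Z[t]=\min_{1\le i\le n}S_i[t].
\end{equation}

\section{Performance Analysis of MWNC-AF}\label{analysis}

All performance measures below are long-run averages. In \cite{wu} these limits are assumed to exist. We do not need that assumption: our estimates hold almost surely for both the lower and the upper limit, so either may serve as the definition.

\subsection{Decoding Delay}

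The delay of packet $m$ at receiver $i$ is
\[
D_{i,m}=\min\{d\ge0:Q_i[t_m+d]<1\}.
\]
As in \cite{wu}, write
\begin{align*}
\Prob(D_i>k)&=\lim_{M\to\infty}\frac1M\sum_{m=1}^M1_{\{D_{i,m}>k\}},\\
\overline D_i&=\lim_{M\to\infty}\frac1M\sum_{m=1}^MD_{i,m}.
\end{align*}

\begin{theorem}\label{th1}
Let the injections be i.i.d.\ with mean $\lambda<\gamma$, and define
\[
\Phi_i=\sup_{\theta\in\mathbb R}\Big\{-\log\E e^{-\theta a[t]}-\log(\gamma_ie^\theta+1-\gamma_i)\Big\}.
\]
If $\gamma_i<1$ or $\Prob(a[t]>1)>0$, then for any number of receivers
\begin{equation}\label{rate}
-\lim_{k\to\infty}\frac1k\log\Prob(D_i>k)=\Phi_i.
\end{equation}
In all cases
\begin{equation}\label{KL}
\Phi_i\le\lambda\log\frac\lambda{\gamma_i}+(1-\lambda)\log\frac{1-\lambda}{1-\gamma_i},
\end{equation}
and constant injection $a[t]\equiv\lambda$ attains equality.
\end{theorem}

\begin{proof}
See Appendix~\ref{pf1}.
\end{proof}

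\begin{remark}
The condition preceding \eqref{rate} is not stated in \cite{wu}. It leaves out only a perfect channel with $a[t]\le1$ almost surely, and that case is immediate. By \eqref{S}, every slot is then a decoding moment, so all delays vanish and the left side of \eqref{rate} is $+\infty$. On the other hand,
\[
\Phi_i=-\log\inf_\theta\E e^{\theta(a[t]-1)}=-\log\Prob(a[t]=1).
\]
Hence \eqref{rate} remains true if $\Prob(a[t]=1)=0$ and is false otherwise, for example under Bernoulli injection. The statement of \cite{wu} is thus proved in every case in which it holds.
\end{remark}

\begin{theorem}\label{th2}
Under constant injection at rate $\lambda<\gamma$, every receiver satisfies
\begin{equation}\label{mean}
\overline D_i\le\frac{\gamma_i(1-\gamma_i)}{2(\gamma_i-\lambda)^2}+\frac1{\gamma_i-\lambda}.
\end{equation}
Consequently,
\[
\limsup_{\rho\to1^-}\,(1-\rho)^2\,\overline D_i\le\frac{1-\gamma}{2\gamma}.
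\]
\end{theorem}

\begin{proof}
See Appendix~\ref{pf2}.
\end{proof}

The bound in \cite[Theorem~2]{wu} is \eqref{mean} with $5/(2\lambda)$ added on the right.

\subsection{Encoding Complexity}

Encoding in slot $t$ takes $W[t]$ operations. Let $\overline W_n$ and $\Prob(W_n>k)$ be the long-run time averages of $W[t]$ and $1_{\{W[t]>k\}}$. For $\gamma<1$, let $\eta$ be the positive root of
\begin{equation}\label{eta}
\gamma e^{-(1-\lambda)\eta}+(1-\gamma)e^{\lambda\eta}=1.
\end{equation}
The root exists and is unique, because the left side is strictly convex, equals $1$ with negative slope at $0$, and tends to infinity. This is the constant of \cite{wu}: with $\theta=\lambda\eta$, Equation~\eqref{eta} reads $e^\eta=e^{\theta/\lambda}=\gamma e^\theta/(1-(1-\gamma)e^\theta)$.

\begin{theorem}\label{th3}
Under constant injection with $\lambda<\gamma<1$,
\begin{gather*}
\overline W_n\le\frac{1+\log n}\eta+2,\\
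\liminf_{k\to\infty}\Big(-\frac1k\log\Prob(W_n>k)\Big)\ge\eta.
\end{gather*}
In a homogeneous network the decay rate exists and equals $\eta$, and $\overline W_n\ge\eta^{-1}\log n-3$.
\end{theorem}

\begin{proof}
See Appendix~\ref{pf3}.
\end{proof}

\subsection{Decoding Complexity}

We count operations as in the proof of \cite[Theorem~4]{wu}. At a decoding moment, the receiver recovers a batch of $K$ packets from the $K$ receptions that let it see them. Let these receptions have $B$ nonzero coefficients in total. Each coefficient costs at least one operation. Substituting the packets decoded earlier costs at most $B$. Solving the remaining system costs at most $\kappa K^3$, for a fixed constant $\kappa$. The cost of the batch thus lies in $[B,B+\kappa K^3]$. Let $\overline\Omega_n$ be the long-run number of operations per decoded packet at a given receiver, taken along its decoding moments.

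\begin{theorem}\label{th4}
Under constant injection with $\lambda<\gamma<1$, the difference $|\overline\Omega_n-\overline W_n|$ is bounded by a constant depending only on $\lambda$, $\gamma$ and $\kappa$. Hence
\[
\overline\Omega_n\le\eta^{-1}\log n+O(1),
\]
and $\overline\Omega_n=\eta^{-1}\log n+O(1)$ in a homogeneous network.
\end{theorem}

\begin{proof}
See Appendix~\ref{pf4}.
\end{proof}

Dividing by $\log n$ gives the limits in \cite[Theorems~3 and~4]{wu}.

\section{Conclusions}\label{concl}

The delay exponent of MWNC-AF can be derived without renewal theory or any large deviation theorem. Since at most one packet is received per slot, the length of a decoding interval bounds the number of its packets, and a backlog of size $x$ needs at least $x$ slots to drain. The first fact gives the upper bound on the delay tail. The second, once iterated, gives the matching lower bound. The results on average delay and complexity follow by comparison with one stationary queue per receiver.

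\appendices

\section{Preliminaries}\label{prelim}

We quote two standard facts.

\emph{Ergodic theorem.} Let $(\xi_t)$ be an i.i.d.\ sequence, let $f\ge0$ be measurable, and put $Y_s=f((\xi_{s+t})_t)$. Then $t^{-1}\sum_{s=0}^{t-1}Y_s\to\E Y_0$ almost surely.

\emph{Fekete's lemma.} If $0<u_k\le1$ and $u_{j+k}\ge u_ju_k$ for all $j,k$, then $u_k^{1/k}$ converges.

Fix a receiver $i$, and drop its index from $c$, $S$, $Q$ and $D$. Define
\begin{gather*}
X_t=a[t]-c[t]\ge-1,\qquad R_t=X_1+\dots+X_t,\\
G(\theta)=\E e^{\theta X_1}\in(0,\infty],\qquad r=\inf_{\theta\ge0}G(\theta)\le1,
\end{gather*}
with $R_0=0$. The definition of $\Phi_i$ says that $e^{-\Phi_i}=\inf_{\theta\in\mathbb R}G(\theta)$. Since $\E X_1<0$, Jensen's inequality gives $G(\theta)>1$ for $\theta<0$. Therefore $r=e^{-\Phi_i}$. Markov's inequality, applied to $e^{\theta R_\ell}$ for each $\theta\ge0$, gives
\begin{equation}\label{markov}
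\Prob(R_\ell\ge0)\le r^\ell.
\end{equation}

By \eqref{S}, we have $Q[t]-Q[t-1]\ge X_t$, with equality unless $t$ is a decoding moment. Summing, for $0\le s\le t$,
\begin{equation}\label{path}
Q[t]\ge Q[s]+R_t-R_s,
\end{equation}
\emph{with equality if $(s,t]$ contains no decoding moment}. In particular there are infinitely many decoding moments, because $Q\ge0$ and $R_t\to-\infty$.

\section{Proof of Theorem~\ref{th1}}\label{pf1}

The condition preceding \eqref{rate} means that $\Prob(X_1>0)>0$. We assume this in both lemmas. Let $u_0=1$ and
\[
u_k=\Prob(R_1\ge0,\dots,R_k\ge0)>0.
\]

\begin{lemma}\label{count}
There is an $\epsilon>0$ such that, for all integers $k\ge0$,
\[
\epsilon\,u_k\le\lambda\,\Prob(D>k)\le\sum_{\ell>k}(\ell+1)r^\ell.
\]
\end{lemma}

\begin{remark}
The proof sums over all slots $s$, whether or not they are decoding moments. This is why the fraction of a packet left over at a decoding moment never has to be tracked.
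\end{remark}

\begin{proof}
Call a packet \emph{late} if its delay exceeds $k$, and let $N(t)$ count the late packets assembled by slot $t$. Since $A[t]/t\to\lambda$, it suffices to bound the lower and upper limits of $N(t)/t$.

Suppose that a late packet is assembled in $(s,s+\ell+1]$, where $s$ and $s+\ell+1$ are consecutive decoding moments. Then $\ell>k$, and equality in \eqref{path} gives $R_{s+\ell}-R_s=Q[s+\ell]-Q[s]>0$. The number of packets assembled in this interval is $S[s+\ell+1]-S[s]\le\ell+1$. Hence
\[
N(t)\le\sum_{s=0}^{t-1}\sum_{\ell>k}(\ell+1)1_{\{R_{s+\ell}\ge R_s\}}.
\]
The ergodic theorem and \eqref{markov} give the upper bound.

For the lower bound, fix $b$ with $\Prob(R_b\ge1)>0$. The event
\[
E_s=\{R_s+1\le R_{s+b}\le R_{s+b+j}\text{ for }0\le j\le k\}
\]
has probability $\Prob(R_b\ge1)u_k$. On $E_s$ we have $A[s+b]\ge A[s]+1$, so packet $\lfloor A[s+b]\rfloor$ is assembled in $(s,s+b]$. By \eqref{path}, $Q\ge1$ in slots $s+b,\dots,s+b+k$. So this packet is still unseen in slot $s+b$ and is not decoded in the next $k$ slots. It is therefore late. Each packet arises in this way from at most $b$ values of $s$, whence
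\[
b\,N(t+b)\ge\sum_{s=0}^{t-1}1_{E_s}.
\]
The ergodic theorem gives the lower bound, with $\epsilon=\Prob(R_b\ge1)/b$.
\end{proof}

\begin{lemma}\label{walk}
$\lim_{k\to\infty}u_k^{1/k}=r$.
\end{lemma}

\begin{remark}
If $u_k$ decayed too fast, a first passage time would have a finite generating function at some $z>1/r$. We show that every exponential lower bound on this function improves itself, which forces the function to be infinite.
\end{remark}

\begin{proof}
Concatenating two nonnegative paths shows that $u_{j+k}\ge u_ju_k$. Thus $u=\lim u_k^{1/k}$ exists, and $u\le r$ by \eqref{markov}. Suppose that $u<r$, and choose $z>1$ with $zu<1<zr$. For real $x$ let
\[
T_x=\inf\{t\ge0:x+R_t<0\},\qquad h(x)=\E z^{T_x}\in[1,\infty].
\]
Since $\Prob(T_0>k)=u_k$, we have $h(0)\le\sum_{k\ge0}z^{k+1}u_k<\infty$.

Let $x\ge0$ and $\ell=\lfloor x\rfloor+1$. The steps are at least $-1$, so $T_x\ge\ell$. Conditioning on the first $\ell$ steps gives
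\begin{equation}\label{step}
h(x)=z^\ell\,\E h(x+R_\ell).
\end{equation}

Call $\theta\ge0$ \emph{admissible} if $h(x)\ge e^{\theta x}$ for all real $x$. For $x<0$ this inequality is automatic. Clearly $0$ is admissible. If $\theta$ is admissible, then for $x\ge0$ Equation~\eqref{step} yields
\[
h(x)\ge\big(zG(\theta)\big)^\ell e^{\theta x}\ge(zr)^xe^{\theta x},
\]
so $\theta+\log(zr)$ is admissible too. Hence there are arbitrarily large admissible numbers, and $h(x)=\infty$ for every $x>0$. As $\Prob(X_1>0)>0$, Equation~\eqref{step} now gives $h(0)=z\,\E h(X_1)=\infty$, a contradiction.
\end{proof}

Take $k$th roots in Lemma~\ref{count}. By Lemma~\ref{walk}, the left side tends to $r$. If $r<1$, so does the right side, since the sum is of order $kr^k$. If $r=1$, use $\Prob(D>k)\le1$ instead. Thus $\Prob(D>k)^{1/k}\to r=e^{-\Phi_i}$, which is \eqref{rate}.

Finally, Jensen's inequality and the weighted arithmetic--geometric mean inequality give
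\begin{align*}
G(\theta)&\ge\gamma_ie^{-(1-\lambda)\theta}+(1-\gamma_i)e^{\lambda\theta}\\
&\ge\Big(\frac{\gamma_i}\lambda\Big)^\lambda\Big(\frac{1-\gamma_i}{1-\lambda}\Big)^{1-\lambda}.
\end{align*}
This proves \eqref{KL}. The first inequality is an equality for constant injection. The second is an equality at $e^\theta=\frac{\gamma_i(1-\lambda)}{\lambda(1-\gamma_i)}$, or in the limit $\theta\to\infty$ if $\gamma_i=1$. Theorem~\ref{th1} is proved.

\section{Proof of Theorem~\ref{th2}}\label{pf2}

From now on $a[t]\equiv\lambda$. Extend the i.i.d.\ channel sequence to all $t\in\mathbb Z$, and extend $R$ by $R_t-R_{t-1}=X_t$. Almost surely $R_s\to+\infty$ as $s\to-\infty$, so we may define
\begin{gather*}
V[t]=\max_{s\le t}(R_t-R_s)=\max\{V[t-1]+X_t,0\},\\
\tau_t=\min\{d\ge0:V[t+d]=0\}.
\end{gather*}
Both sequences are stationary. They satisfy
\begin{equation}\label{compare}
\begin{aligned}
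Q[t]&<V[t]+1&&\text{for all }t\ge0,\\
Q[t]&\ge V[t]&&\text{for all large }t.
\end{aligned}
\end{equation}
For the first line, use equality in \eqref{path} with $s$ the last decoding moment up to $t$. For the second, use \eqref{path} with $s$ a maximizer in $V[t]$. This $s$ is nonnegative for large $t$, because $R_t\to-\infty$. By the first line, every zero of $V$ at a time $t\ge0$ is a decoding moment, so
\begin{equation}\label{Dtau}
D_m\le\tau_{t_m}.
\end{equation}

The assembly times $t_m=\lceil m/\lambda\rceil$ are deterministic. If $\lambda=v/w$ with integers $v,w$, then $t_{m+v}=t_m+w$. Let $Y$ be as in the ergodic theorem, with $\E Y_0<\infty$. Applying that theorem to blocks of $w$ slots gives\footnote{Equation~\eqref{sample} also holds for irrational $\lambda$, although the model does not require this. If $Y_0$ depends on finitely many slots, split the sum into finitely many i.i.d.\ sums. In general, approximate $Y_0$ in $L^1$ by such a variable $Y_0'$. By the ergodic theorem, the resulting error in the limit is at most $\E|Y_0-Y_0'|/\lambda$.}
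\begin{equation}\label{sample}
\frac1M\sum_{m=1}^MY_{t_m}\to\E Y_0\quad\text{almost surely}.
\end{equation}

A maximizer $s$ in $V[k]$ has $V[s]=0$. So $\tau_0>k$ implies $R_k\ge R_s$ for some $s<0$, and \eqref{markov} gives
\begin{equation}\label{tautail}
\Prob(\tau_0>k)\le\sum_{\ell>k}r^\ell.
\end{equation}
Here $r<1$, because $X_1$ is bounded and $G'(0)<0$. Thus $\tau_0$ has finite moments of all orders, and so does $V[0]\le\tau_0$. By \eqref{Dtau} and \eqref{sample}, $\overline D_i\le\E\tau_0$.

Put $\delta=\gamma_i-\lambda$. The stopping time $\tau_0$ is the first $d\ge0$ with $V[0]+R_d\le0$, so $V[0]+R_{\tau_0}\ge-1$. Wald's identity $\E R_{\tau_0}=-\delta\,\E\tau_0$ gives
\[
\delta\,\E\tau_0\le\E V[0]+1.
\]
We bound $\E V[0]$ as in \cite{king62}. The variable $I=V[1]-V[0]-X_1$ has mean $\delta$ and satisfies $I\,V[1]=0$. Taking variances in $V[0]+X_1=V[1]-I$ and cancelling $\Var V[0]=\Var V[1]$, we get
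\[
\gamma_i(1-\gamma_i)=\Var I+2\delta\,\E V[0]\ge2\delta\,\E V[0].
\]
The last two displays prove \eqref{mean}.

The right side of \eqref{mean} decreases in $\gamma_i$, since $x(1-x)/(x-\lambda)^2=(1/x-1)/(1-\lambda/x)^2$. Replacing $\gamma_i$ by $\gamma$ gives
\[
(1-\rho)^2\,\overline D_i\le\frac{1-\gamma}{2\gamma}+\frac{1-\rho}\gamma,
\]
and the second assertion follows.

\section{Proof of Theorem~\ref{th3}}\label{pf3}

Write $V_i$ for the process $V$ of receiver $i$.

\begin{lemma}\label{tail}
For $x\ge0$ we have $\Prob(V_i[0]>x)\le e^{-\eta x}$. If $\gamma_i=\gamma$, then also $\Prob(V_i[0]>x)\ge e^{-\eta(x+1)}$.
\end{lemma}

\begin{proof}
Let $\nu=\inf\{t\ge0:R_t>x\}$. Reversing time shows that $\Prob(V_i[0]>x)=\Prob(\nu<\infty)$. By \eqref{eta}, $G(\eta)\le1$, with equality if $\gamma_i=\gamma$. So $e^{\eta R_{\min(t,\nu)}}$ is a bounded supermartingale, and a martingale if $\gamma_i=\gamma$. It tends to $0$ on $\{\nu=\infty\}$. Hence $\E[e^{\eta R_\nu};\nu<\infty]\le1$, with equality if $\gamma_i=\gamma$. Both bounds follow from $x<R_\nu\le x+1$.
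\end{proof}

Let $U[t]=\max_{i\le n}V_i[t]$. By \eqref{Z}, the difference $W[t]-\max_i\lfloor Q_i[t]\rfloor$ equals $Z[t]-Z[t-1]\in\{0,1\}$. So \eqref{compare} gives
\begin{equation}\label{WU}
|W[t]-U[t]|\le2\quad\text{for all large }t.
\end{equation}
By the ergodic theorem, $|\overline W_n-\E U[0]|\le2$ and
\[
\Prob(U[0]>k+2)\le\Prob(W_n>k)\le\Prob(U[0]>k-2).
\]

Lemma~\ref{tail} gives $\Prob(U[0]>x)\le\min\{1,ne^{-\eta x}\}$. This proves the bound on the decay rate, and integrating it gives $\E U[0]\le(1+\log n)/\eta$.

In a homogeneous network $\Prob(U[0]>x)\ge e^{-\eta(x+1)}$, so the decay rate is exactly $\eta$. Moreover, the variables $V_i[0]+1$ are independent, and each stochastically dominates an exponential variable of rate $\eta$. The maximum of $n$ independent such exponentials has mean $\eta^{-1}\sum_{j=1}^n1/j$. Hence $\E U[0]\ge\eta^{-1}\log n-1$, which completes the proof.

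\section{Proof of Theorem~\ref{th4}}\label{pf4}

Let $s_m$ be the slot in which the receiver sees packet $m$, so that $t_m\le s_m\le t_m+D_m$. Consider one batch of $K$ packets, and let $m$ range over it. Then $B=\sum_mW[s_m]$. Both $\lfloor A\rfloor$ and $Z$ grow by $0$ or $1$ per slot, so
\[
|W[s_m]-W[t_m]|\le D_m.
\]
The packets of the batch are assembled in different slots and decoded together. Their delays are therefore distinct nonnegative integers, and
\[
K^3\le3\sum_{j=1}^Kj^2\le3\sum_m(D_m+1)^2.
\]
Thus the cost of the batch differs from $\sum_mW[t_m]$ by at most $(1+3\kappa)\sum_m(D_m+1)^2$. Summing over batches and using \eqref{Dtau}, \eqref{sample} and \eqref{WU}, we obtain
\[
|\overline\Omega_n-\E U[0]|\le2+(1+3\kappa)\,\E(\tau_0+1)^2.
\]
For $\theta\ge0$, $G(\theta)$ is nonincreasing in $\gamma_i$. So $r$ is at most its value at $\gamma_i=\gamma$, which is less than $1$. By \eqref{tautail}, the right side is then bounded in terms of $\lambda$, $\gamma$ and $\kappa$ alone. The theorem follows from $|\overline W_n-\E U[0]|\le2$ and Theorem~\ref{th3}.

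\end{document}
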